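\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\calo}{{\cal O}}
\newcommand{\calz}{{\cal Z}}
\newcommand{\mred}{M_{\rm red}}
\newcommand{\Proof}{\noindent{\em Proof:} }

\begin{document}

\title{On the range of Hodge numbers and Riemann-Roch numbers for symplectic quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The reduction $\mred$ of a compact K\"ahler manifold at a regular value of a moment map is a K\"ahler orbifold, so its Hodge numbers satisfy the Hodge symmetries and the Lefschetz inequalities. We prove a converse. A diamond satisfying these conditions, with $h^{p,0}=0$ for $p>0$, belongs to a rational symplectic quotient as soon as its primitive $(p,p)$ numbers for $p\ge1$ exceed a constant depending only on the dimension. The middle row is included, and with it the Riemann-Roch numbers of the bundles $\Omega^p$. If the diamond is diagonal, the quotient can be given a circle action with finitely many fixed points.

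For smooth varieties we solve the corresponding problem for Betti numbers, in all degrees at once. Every sequence allowed by Poincar\'e duality, Hodge symmetry and the hard Lefschetz theorem, with $b_k-b_{k-2}\ge 7n$ for even $k$ between $2$ and $n$, belongs to a projective manifold of dimension $n$.
\end{abstract}

\section{Introduction}

Let a compact connected group $K$ act holomorphically on a compact K\"ahler manifold $M$, with a moment map $\mu$ having $0$ as a regular value. Then
$$\mred=\mu^{-1}(0)/K$$
is a K\"ahler orbifold, whose complex dimension we denote by $n$. Its invariants can be computed from data on $M$. Kirwan \cite{Ki} did this for the Betti and Hodge numbers. For the Riemann-Roch number of the prequantum line bundle it is the theorem that quantization commutes with reduction \cite{GS,Me}, which Jeffrey and Kirwan \cite{JK} derived in rank one, apart from a few special cases, from their residue formula and Kawasaki's theorem \cite{Kaw}.

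Our subject is the inverse problem of deciding which values such invariants can take. We study it for the Hodge numbers $h^{p,q}$, and so for the Riemann-Roch numbers
\begin{equation}\label{rr}
RR(\Omega^p)=\sum_q(-1)^q h^{p,q}(\mred).
\end{equation}
Call an array of nonnegative integers $(h^{p,q})_{0\le p,q\le n}$ a {\em formal diamond} if $h^{0,0}=1$, $h^{p,q}=h^{q,p}=h^{n-p,n-q}$, and the {\em primitive numbers}
\begin{equation}\label{prim}
l^{p,q}=h^{p,q}-h^{p-1,q-1}\qquad(p+q\le n)
\end{equation}
are nonnegative. The Hodge numbers of $\mred$ form such an array. Once the entries with $p+q\ne n$ are fixed, prescribing the numbers (\ref{rr}) is the same as prescribing the middle row. We shall prove:

\medskip
\noindent{\bf Theorem \ref{diamond}:} {\em For each $n\ge3$ there is a constant $c(n)$ with the following property. Every formal diamond with $h^{p,0}=0$ for $p>0$ and $l^{p,p}\ge c(n)$ for $1\le p\le n/2$ is the Hodge diamond of a rational orbifold $\mred$, where $M$ is a projective manifold, $K$ is a torus and $0$ is a regular value. If $h^{p,q}=0$ for $p\ne q$, then $\mred$ can be chosen to carry a $\CC^\times$ action with finitely many fixed points.}

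\medskip
The construction takes place over a single point. It can therefore be applied to any projective manifold, whatever its numbers $h^{p,0}$ (Theorem \ref{local}). For varieties without singularities we obtain:

\medskip
\noindent{\bf Theorem \ref{betti}:} {\em Let $n\ge3$, and let $b_0=1,b_1,\dots,b_{2n}$ be nonnegative integers such that $b_k=b_{2n-k}$, $b_k$ is even for odd $k$, and $b_k\ge b_{k-2}$ for $2\le k\le n$. Suppose $b_k-b_{k-2}\ge7n$ for even $k$ with $2\le k\le n$. Then these are the Betti numbers of a projective manifold of dimension $n$.}

\medskip
Both statements belong to Simpson's construction problem \cite{Si}, and the closest earlier work is that of Schreieder \cite{Sch}. He realizes formal diamonds by projective manifolds {\em outside the middle row}, assuming a lower bound on the $l^{p,p}$ and a vanishing condition on the $h^{p,0}$ which is weaker than ours. He deduces that Betti numbers can be prescribed {\em outside the middle degree} if $b_{2k}-b_{2k-2}\ge k(n^2-2n+5)/8$ for $k<n/2$. His varieties are ample complete intersections, whose middle cohomology is not controlled. Theorem \ref{betti} removes the exception for Betti numbers, with a bound linear in $n$, and Theorem \ref{diamond} removes it for Hodge numbers of orbifolds. Theorem \ref{betti} needs some lower bound: for K\"ahler fourfolds with $b_2=1$, the number $b_3$ is bounded in terms of $b_4$ (\cite{Sch}, Appendix B).

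We borrow two ideas. One is the use of cyclic groups acting on powers of a hyperelliptic curve to isolate a single Hodge type. This comes from \cite{Sch}, Section 3, where it already produces orbifolds with one large Hodge number (up to symmetry). The other is the adjustment of Hodge numbers one at a time by blowing up, with which Paulsen and Schreieder \cite{PS} solved the construction problem modulo an integer. What we add is a way to make an arbitrarily large exact adjustment in a bounded number of steps.

The last sentence of Theorem \ref{diamond} should be compared with the $g$-theorem \cite{BL,St}. The Betti numbers of projective toric orbifolds satisfy Macaulay's inequalities, beginning with $b_4-b_2\le b_2(b_2-1)/2$. No bound of this kind survives when only a circle acts with isolated fixed points.

Our results leave several larger questions open. We do not prove Theorem \ref{diamond} for smooth quotients, and we do not treat small primitive numbers. Nor do we answer Tolman's question whether the even Betti numbers of a {\em symplectic} manifold with a Hamiltonian circle action and isolated fixed points must be unimodal; see \cite{CK,Cho} for real dimensions eight and ten. Theorem \ref{diamond} is a converse to that question for orbifolds, in the range stated.

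The paper is arranged in the following way. Section 2 fixes notation and explains why our orbifolds are symplectic quotients. In Section 3 we place several prescribed open sets in one toric orbifold of bounded complexity. In Section 4 we modify each of these open sets so as to change one primitive number. The pieces are assembled in Section 5. Section 6 treats the smooth case and is independent of Sections 3 to 5.

\section{Preliminaries}

By a {\em projective orbifold} we mean a connected smooth proper Deligne-Mumford stack over $\CC$ with projective coarse space. Its rational cohomology is that of the coarse space. It carries a pure Hodge structure, with $h^{p,q}=\dim H^q(\Omega^p)$, and satisfies Poincar\'e duality and the hard Lefschetz theorem \cite{Ste}. Put
$$h(X)=\sum h^{p,q}(X)\alpha^p\beta^q,\qquad \tau=\alpha\beta,\qquad [m]=1+\tau+\dots+\tau^{m-1}.$$
In dimension $n$ the primitive numbers are the coefficients in
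\begin{equation}\label{expand}
h(X)=\sum_{p+q\le n}l^{p,q}\,\alpha^p\beta^q\,[n-p-q+1].
\end{equation}
They can be read off from products by means of
\begin{equation}\label{cg}
[a][b]=\sum_{i=0}^{\min(a,b)-1}\tau^i\,[a+b-1-2i].
\end{equation}

After changing the signs of $\alpha$ and $\beta$, the polynomial $h$ becomes the Hodge-Deligne polynomial of the coarse space \cite{DK}. It therefore extends to noncompact spaces, additively over locally closed decompositions. The total space of a line bundle over a projective orbifold $S$ has polynomial $\tau h(S)$. A weighted projective bundle over $S$ with fibres of dimension $m$ has polynomial $[m+1]h(S)$.

The following fact is standard, and we include the argument for convenience.

\begin{lemma}\label{quot}
Let $X$ be a projective orbifold with line bundles $L_1,\dots,L_s$, where $s\ge1$, such that every stabilizer acts faithfully on the fibre of $\bigoplus L_i$. Then $X=\mred$ for an action of a torus on a projective manifold $M$, with $0$ a regular value.
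\end{lemma}

\Proof Twisting by a power of an ample bundle on the coarse space, we may assume that a power of each $L_i$ descends to an ample bundle. The ring
$$R=\bigoplus_{m_1,\dots,m_s\ge0}H^0(X,L_1^{m_1}\otimes\dots\otimes L_s^{m_s})$$
is then finitely generated. Let $P$ be the principal $(\CC^\times)^s$-bundle of the $L_i$. It is smooth, and has no stabilizers by hypothesis. If $f\in R$ has multidegree $(m,\dots,m)$ with $m>0$, the part of $P$ over $\{f\ne0\}$ is ${\rm Spec}\,R[1/f]$.

Linearize the torus action on ${\rm Proj}\,R[t]$ so that the invariant sections are the products $ft^m$ with $f$ of this kind. The semistable set is $P$, and all its points are stable. Let $M$ be an equivariant projective resolution of ${\rm Proj}\,R[t]$ which is an isomorphism over $P$. For a polarization of $M$ close to the pullback, points over stable points are stable and points over unstable points are unstable \cite{Re}. Hence $M^{ss}=M^s=P$. This means that $0$ is a regular value and that the reduction is $[P/(\CC^\times)^s]=X$ (see \cite{Ki}). $\square$

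\medskip
Suppose that a projective orbifold $X$ contains, as an open subset, the total space $V$ of a sum of line bundles $N_1\oplus\dots\oplus N_m$ over a projective orbifold $S$. The {\em weighted blow-up} along $S$, with positive weights $k_i$, replaces $V$ by
\begin{equation}\label{wbl}
\bigl[\{(x',e)\in V\times\CC: x'\ne0\}/\CC^\times\bigr].
\end{equation}
Here $\CC^\times$ acts with weights $(k_1,\dots,k_m,-1)$, and the map to $V$ is $x_i=x_i'e^{k_i}$. This map is projective on coarse spaces and is an isomorphism away from $S$, so the result is a projective orbifold.

We need a variant in which the centre is a divisor of $S$. For a smooth divisor $D\subset S$, the $d$-th root stack of $S$ along $D$ carries a line bundle $\calo(D/d)$, with a section whose $d$-th power is the equation of $D$.

\begin{lemma}\label{root}
Let $D\subset S$ be a smooth connected divisor, and let $d,k_1,\dots,k_m$ be positive integers. There is a weighted blow-up $X'$ of $X$ along $D$ which contains, as an open subset, the total space of $\bigoplus N_i(-k_iD/d)$ over the $d$-th root stack of $S$ along $D$. It satisfies
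$$h(X')=h(X)+\tau[m]\,h(D).$$
\end{lemma}

\Proof Let $f$ be the section of $\calo(D)$ defining $D$, and let $f'$ be a fibre coordinate on $\calo(D)$. Replace $V$ by
$$\bigl[\{(f',x',e): f=f'e^d,\ (f',x')\ne0\}/\CC^\times\bigr],$$
with weights $(d,k_1,\dots,k_m,-1)$ and $x_i=x'_ie^{k_i}$. Locally $f$ is a coordinate on $S$, so this has the form (\ref{wbl}). Over $D$ we have inserted a weighted projective bundle with fibres of dimension $m$, which gives the formula.

Consider the open set $f'\ne0$. There the pairs $(f',e)$ modulo $\CC^\times$ form the root stack, and $e$ is the tautological section of $\calo(D/d)$. Since $e$ has weight $-1$, the variable $x'_i$ is a fibre coordinate on $N_i(-k_iD/d)$. $\square$

\section{Toric orbifolds with prescribed open subsets}

From now on $n\ge3$. We refer to \cite{CLS} for toric geometry, and we give a simplicial toric variety its canonical orbifold structure.

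Let $\xi\in\ZZ^n$ be primitive. A simplicial fan with maximal cones of dimension $n$ will be called {\em $\xi$-generic} if the generators of each cone of dimension less than $n$ are linearly independent modulo $\xi$. Equivalently, the one parameter subgroup $\xi$ has the same fixed points as the whole torus.

A {\em model} consists of a primitive vector $\xi_0$ and a smooth $\xi_0$-generic fan $\Delta$, subject to two conditions:
\begin{enumerate}
\item[(a)] the support $|\Delta|$ is a strictly convex cone containing neither $\xi_0$ nor $-\xi_0$;
\item[(b)] $\Delta$ admits a strictly convex piecewise linear function.
\end{enumerate}

\begin{lemma}\label{insert}
Let $\Sigma$ be a projective $\xi$-generic fan, and let $\sigma$ be the maximal cone with $\xi$ in its interior. Given a model $(\xi_0,\Delta)$, there is $g\in GL_n(\ZZ)$ with $g\xi_0=\xi$, and a projective $\xi$-generic fan $\Sigma'$ containing $g\Delta$, with the following properties. The fan $\Sigma'$ is obtained by subdividing $\sigma$ without changing its boundary, and its only new rays are those of $g\Delta$.
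\end{lemma}

\Proof We may assume $\xi_0=\xi$. Let $I$ be a set of generators of $\sigma$ and $J$ the set of generators of a cone of $\Delta$, with $|I|+|J|=n-1$. Each of $I$ and $J$ is independent modulo $\xi$. The group $SL_{n-1}(\ZZ)$ is Zariski dense in $SL_{n-1}$, and there are finitely many such pairs. After moving $\Delta$ by an automorphism fixing $\xi$, we may therefore assume that
\begin{equation}\label{indep}
\mbox{every such union $I\cup J$ is independent modulo $\xi$.}
\end{equation}

By (a) there is an integral linear form $\lambda$ which vanishes on $\xi$ and is positive on $|\Delta|-\{0\}$. For a large integer $T$, the shear $v\mapsto v+T\lambda(v)\xi$ carries $|\Delta|-\{0\}$ into the interior of $\sigma$. It fixes $\xi$ and preserves (\ref{indep}). Apply it.

Let $\ell$ be the linear form equal to $1$ on the generators of $\sigma$, and let $\psi$ be a generic rational function as in (b). Give height $0$ to the generators of $\sigma$, and height $-\ell(v)+\epsilon\psi(v)$ to each ray generator $v$ of $\Delta$. Let $\phi$ be the largest convex homogeneous function on $\sigma$ not exceeding these heights. It vanishes on the boundary of $\sigma$. Its domains of linearity are simplicial, because the heights are generic modulo linear forms.

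For small $\epsilon>0$, each linear piece of $-\ell+\epsilon\psi$ is negative on the generators of $\sigma$. So it lies below all the heights, with equality exactly at the generators of its own cone. Hence the maximal cones of $\Delta$ are domains of linearity of $\phi$.

Let $\Sigma'$ be the resulting fan. It is projective, as one sees by adding a small multiple of $\phi$, extended by zero, to a strictly convex function on $\Sigma$. Each new cone of dimension $n-1$ is generated by a set $I\cup J$ as above, so $\Sigma'$ is $\xi$-generic by (\ref{indep}). $\square$

\medskip
Since $\xi\notin g|\Delta|$, the cone of $\Sigma'$ containing $\xi$ does not belong to $g\Delta$. The lemma can thus be applied repeatedly without disturbing the models already inserted. The next lemma will serve to correct bounded errors. Put $s=\lfloor n/2\rfloor$.

\begin{lemma}\label{correct}
Let $\Sigma$ and $\sigma$ be as in Lemma \ref{insert}. Let $e_1,\dots,e_s$ be nonnegative integers with $e_1\ge2e_2$ and $e_2\ge\dots\ge e_s$ (where $e_2=0$ if $s=1$). Then $\sigma$ can be subdivided, without changing its boundary, so that the fan remains projective and $\xi$-generic and each $l^{p,p}$ with $1\le p\le s$ increases by $e_p$.
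\end{lemma}

\Proof A star subdivision of a cone $\rho$ at a general interior ray preserves projectivity. It also preserves $\xi$-genericity. Indeed, a new cone of dimension $n-1$ is spanned by the new ray and a set $I$ of $n-2$ old generators. Here $I$ omits some generator $v$ of $\rho$, and $I\cup\{v\}$ spans an old cone. So $I$ and $\xi$ span a hyperplane not containing $v$, and a general ray of $\rho$ avoids this hyperplane.

Star subdivision of the maximal cone containing $\xi$ adds $\tau[n-1]$ to $h$, and so adds $(1,0,\dots,0)$ to the vector $(l^{p,p})_{p\ge1}$. For $2\le p\le s$, the new divisor contains an orbit closure of dimension $p-1$ with polynomial $[p]$. Subdividing its cone adds $\tau[p][n-p]$. By (\ref{cg}), the two steps together add $(2,1,\dots,1,0,\dots,0)$, with the last $1$ in position $p$. The given vector is a sum of vectors of these two kinds. $\square$

\section{Changing one primitive number}

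Fix integers $j,r\ge0$ and $b\ge1$ with $n=j+2b+r$. Fix also $d\ge2$, odd if $j>0$. We use $2b$ variables $y,z,u_1,v_1,\dots,u_{b-1},v_{b-1}$, and write $x$ for any one of them. Give them the degrees
$$a(y)=a(z)=a(u_i)=1,\qquad a(v_i)=d-1.$$
The polynomial
\begin{equation}\label{F}
F=y^d-z^d+\sum_{i=1}^{b-1}u_iv_i
\end{equation}
has degree $d$, and its only critical point is the origin. Let $Z$ be the hypersurface $F=0$ in the weighted projective space $\PP(a)$. The group $\mu_d$ of $d$-th roots of unity acts on $Z$ by multiplying $y$.

\begin{lemma}\label{Z}
The $\mu_d$-invariant cohomology of $Z$ has Hodge polynomial $[2b-1]$. Each nontrivial character of $\mu_d$ occurs exactly once in $H^*(Z,\CC)$, in type $(b-1,b-1)$.
\end{lemma}

\Proof We pave the coarse space by affine cells. Where $u_i$ is the first nonzero $u$ variable, we normalize it to $1$ and solve for $v_i$. This gives one cell of dimension $2b-1-i$ for each $1\le i\le b-1$. Where $u=0$ and $z\ne0$, we find $d$ cells of dimension $b-1$, permuted simply transitively by $\mu_d$. What remains is $u=y=z=0$, a projective space of dimension $b-2$ (empty if $b=1$). The closures of the cells form a basis of homology. $\square$

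\medskip
Let $S_0=(\PP^1)^j\times\PP^r$ and $A=\calo(1,\dots,1)$. Define
\begin{equation}\label{V}
V(j,b,r,d)=\mbox{the total space of }\bigoplus_xA^{-a(x)}\mbox{ over }S_0.
\end{equation}
This is a smooth toric variety of dimension $n$, whose fan has at most $2n$ rays. Contracting the zero section gives a projective birational morphism to an affine toric variety. So the fan is a subdivision of a strictly convex cone, and it satisfies (b). It becomes a model for any general primitive $\xi_0$ outside this cone and its negative.

\begin{prop}\label{modif}
Let $X$ be a projective orbifold containing $V(j,b,r,d)$ as an open subset. There is a projective orbifold $X'$, with a morphism to $X$ which is an isomorphism away from $S_0$, such that
\begin{equation}\label{change}
h(X')=h(X)+\frac{d-1}{2}\,(\alpha^{j+b}\beta^b+\alpha^b\beta^{j+b})\,[r+1]+P_{j,b,r},
\end{equation}
where
$$P_{j,b,r}=\tau\,[r+1]\,\bigl(3j\,[2]^{j-1}[2b]+[2]^j[2b-1]\bigr)$$
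does not depend on $d$.
\end{prop}

\Proof {\em Step 1: twisting the normal bundle.} This step is empty if $j=0$. Let $t_1,\dots,t_j$ be coordinates on the factors $\PP^1$. Let $D$ run over the $3j$ divisors $t_i=0,1,\infty$, and put $c_D=1,1,-2$ respectively. Apply Lemma \ref{root} to these divisors in turn, taking $d$-th roots, with
$$k_y=d+c_D,\qquad k_x=d\,a(x)\quad(x\ne y).$$
These weights are positive, since $d\ge3$. Each centre has coarse space $(\PP^1)^{j-1}\times\PP^r$, so together the blow-ups contribute the first term of $P_{j,b,r}$.

The new orbifold contains the total space $V$ of a sum of line bundles $N_x$ over the root stack $S$ of $S_0$ along all the $D$. Put
$$B=A^{-1}\Bigl(-\sum D\Bigr),\qquad N=\calo\Bigl(-\sum c_DD/d\Bigr).$$
Then $N_y=B\otimes N$, and $N_x=B^{a(x)}$ for $x\ne y$. The divisor $\sum c_DD$ is that of $\prod t_i(t_i-1)$, so $N^d$ is trivial. Hence (\ref{F}) defines a fibrewise polynomial map $F:V\to B^d$.

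\medskip
{\em Step 2: blowing up the graph of $F$.} Identify $V$ with the graph $\{w=F(x)\}$ in $V\oplus B^d$. Blow up $V\oplus B^d$ along $S$ as in (\ref{wbl}), with weight $a(x)$ for $x$ and weight $d+1$ for $w$. The strict transform of the graph is
\begin{equation}\label{strict}
\bigl[\{(x',w',e):F(x')=w'e,\ (x',w')\ne0\}/\CC^\times\bigr].
\end{equation}
It is smooth, because the function $F(x')-w'e$ is critical only at $x'=w'=e=0$. It is projective over $V$ on coarse spaces, and isomorphic to $V$ away from $S$. Define $X'$ by substituting (\ref{strict}) for $V$.

The inverse image of $S$ is given by $e=F(x')=0$. Its part $x'=0$ has the same coarse space as $S$. The remainder is the total space of a line bundle, with fibre coordinate $w'$, over
$$\calz=\bigl[\{x'\in V:x'\ne0,\ F(x')=0\}/\CC^\times\bigr].$$
So this step adds $\tau h(\calz)$.

\medskip
{\em Step 3: the cohomology of $\calz$.} Twisting each $N_x$ by $B^{-a(x)}$ does not change $\calz$. If $j=0$ we get $\calz=\PP^r\times Z$, and Lemma \ref{Z} gives (\ref{change}).

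Suppose $j>0$ and write $d=2g+1$. Let $C$ be the smooth projective curve $\eta^d=t(t-1)$, on which $\mu_d$ acts through $\eta$. It has genus $g$ and is totally ramified over $t=0,1,\infty$. Thus
$$S=[(C^j\times\PP^r)/\mu_d^j].$$
The function $\prod\eta_i$ trivializes the pullback of $N$. It follows that
$$\calz=[(C^j\times\PP^r\times Z)/\mu_d^j],$$
where the group acts on $Z$ through the product of its coordinates (or the inverse of this product; the sign plays no role).

The forms $\eta^{i-1}d\eta/(2t-1)$, for $1\le i\le g$, are a basis of $H^{1,0}(C)$. So every nontrivial character of $\mu_d$ occurs once in $H^*(C,\CC)$. Of these characters, $g$ have type $(1,0)$ and $g$ have type $(0,1)$. The invariant part has polynomial $[2]$.

Now take invariants in the K\"unneth formula. A class in $H^*(Z)$ of character $\chi$ must be combined with the {\em same} character $\chi^{-1}$ in all $j$ copies of $C$. If $\chi\ne1$, the class obtained on $C^j$ therefore has type $(j,0)$ or $(0,j)$. By Lemma \ref{Z},
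$$h(\calz)=[r+1]\bigl([2]^j[2b-1]+g\,\tau^{b-1}(\alpha^j+\beta^j)\bigr),$$
and (\ref{change}) follows. $\square$

\medskip
When $j=0$ the construction can be made equivariant.

\begin{lemma}\label{circle}
Let $j=0$ and $b\ge2$. There is a vector $\xi_0$ making the fan of $V(0,b,r,d)$ a model, such that the action of $\xi_0$ lifts to (\ref{strict}) and has finitely many fixed points there.
\end{lemma}

\Proof Write $V(0,b,r,d)$ as the quotient of $(\CC^{r+1}-\{0\})\times\CC^{2b}$ by $\CC^\times$, acting with weight $1$ on the coordinates $s_0,\dots,s_r$ and with weight $-a(x)$ on $x$. Put $\kappa=(n+1)d$. Let $\xi_0$ have weight $i+1$ on $s_i$, weight $0$ on $y$ and $z$, and weights $\kappa l$ and $-\kappa l$ on $u_l$ and $v_l$. Then $F$ is invariant, so the action lifts.

The fixed points of $\PP^r$ are the coordinate points. Consider the $i$-th, and put $\nu=i+1\le n+1$. The fibre coordinates $x\,s_i^{a(x)}$ there have the weights
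$$\nu,\quad\nu,\quad\kappa l+\nu>0,\quad-\kappa l+(d-1)\nu<0.$$
None is zero, so the fan is $\xi_0$-generic. These coordinates are regular functions on $V(0,b,r,d)$ and have weights of both signs, which gives (a). The function $ys_0$ has weight $1$, so $\xi_0$ is primitive.

The fibre of (\ref{strict}) over this point is the hypersurface $F(x')=0$ in $\PP(a,d+1)$, and $w'$ has weight $d\nu$. A point of this weighted projective space is fixed exactly when the ratio of weight to degree is the same for all its nonzero coordinates. For $y,z,u_l,v_l,w'$ these ratios, less $\nu$, are
$$0,\quad0,\quad\kappa l,\quad-\frac{\kappa l}{d-1},\quad-\frac{\nu}{d+1}.$$
Only the first two coincide. So a fixed point is a coordinate point or lies on the line with coordinates $(y:z)$. That line meets the hypersurface in $d$ points. $\square$

\section{Realization of Hodge diamonds}

We can now adjust all the numbers $l^{p,q}$ with $p,q\ge1$ simultaneously.

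\begin{theorem}\label{local}
For each $n\ge3$ there is a constant $c(n)$ with the following property. Let $X$ be a projective manifold of dimension $n$. Let $m^{p,q}=m^{q,p}\ge0$ be integers, given for $p,q\ge1$ and $p+q\le n$, with $m^{p,p}\ge c(n)$. Then there is a projective orbifold $X'$, with a morphism to $X$ which is an isomorphism away from one point, such that
\begin{equation}\label{goal}
h(X')=h(X)+\sum m^{p,q}\,\alpha^p\beta^q\,[n-p-q+1].
\end{equation}
It is the reduction of a projective manifold by a torus at a regular value. If $X=\PP^n$ and $m^{p,q}=0$ for $p\ne q$, then $X'$ can be chosen to carry a $\CC^\times$ action with finitely many fixed points.
\end{theorem}

\Proof First let $X=\PP^n$. Its fan is $\xi$-generic for $\xi=(1,2,\dots,n)$, a vector interior to the cone of the chart $\CC^n$. We shall insert by Lemma \ref{insert} the following models:
\begin{enumerate}
\item[(i)] $V(p-q,\,q,\,n-p-q,\,2m^{p,q}+1)$, for each $p>q$ with $m^{p,q}>0$;
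\item[(ii)] $V(0,\,p,\,n-2p,\,d_p)$, for each $2\le p\le s$, with the vector of Lemma \ref{circle}.
\end{enumerate}
The integers $d_p\ge2$ will be chosen shortly.

Whatever they are, there are at most $n^2$ models. The resulting toric orbifold $Y$ therefore has at most $n+1+2n^3$ rays, and so its total Betti number is bounded in terms of $n$. Define integers $o_p$ by
$$h(Y)+\sum P_{j,b,r}=[n+1]+\sum_{p=1}^so_p\,\tau^p\,[n-2p+1],$$
where the sum on the left is over the models used. By (\ref{expand}) and (\ref{cg}) the $o_p$ are nonnegative. They may depend on our choices, but they are bounded by an integer $C\ge1$ depending only on $n$.

Put $c(n)=(n+1)C$. For $2\le p\le s$, put $K_p=(s-p+1)C$ and
$$d_p=m^{p,p}-K_p+1\ge2.$$
Construct $Y$ with these values, and define
$$e_1=m^{1,1}-o_1,\qquad e_p=K_p-o_p\quad(2\le p\le s).$$
For $p\ge2$ we have $K_p-C\le e_p\le K_p$, so $e_2\ge\dots\ge e_s\ge0$. Also $e_1\ge nC\ge2e_2$. Apply Lemma \ref{correct} with these numbers; this leaves the models intact.

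Now apply Proposition \ref{modif} to each model. The zero section of one model does not meet the open set of another, so the modifications are independent. By (\ref{change}), a model of type (i) raises $l^{p,q}$ and $l^{q,p}$ by $m^{p,q}$. The final value of $l^{p,p}$ is $o_p+e_p+d_p-1=m^{p,p}$ for $p\ge2$, and $o_1+e_1=m^{1,1}$ for $p=1$. This proves (\ref{goal}) for $\PP^n$.

If no model of type (i) is used, the action of $\xi$ lifts to $X'$. Its fixed set is finite, by $\xi$-genericity and Lemma \ref{circle}.

Everything has taken place over the origin of $\CC^n$. We claim that the stabilizers of $X'$ act faithfully on $\bigoplus\calo(E)$, where $E$ runs over the exceptional divisors. On a toric orbifold they act faithfully on the sum over all boundary divisors. Over $\CC^n$, each boundary divisor that is not exceptional is linearly equivalent to a combination of exceptional ones, so the claim holds at the toric stage. In each later weighted blow-up, an element of a new stabilizer that is trivial in the old one lies in the group $\CC^\times$ of (\ref{wbl}). This group acts faithfully on the bundle $\calo(\{e=0\})$, and the claim follows.

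For a general $X$, choose a point and an \'etale map from a neighbourhood of it to $\CC^n$ under which it is the only preimage of the origin. Pull back the modification just constructed and glue it into $X$. Since every divisor on $\CC^n$ is principal, a relatively ample divisor can be chosen to be exceptional. Hence the result is projective. Formula (\ref{goal}) follows by additivity, and Lemma \ref{quot} applies by the claim. $\square$

\medskip
Taking $X=\PP^n$ and comparing (\ref{goal}) with (\ref{expand}), we arrive at

\begin{theorem}\label{diamond}
Let $n\ge3$. Every formal diamond with $h^{p,0}=0$ for $p>0$ and $l^{p,p}\ge c(n)$ for $1\le p\le n/2$ is the Hodge diamond of a rational orbifold $\mred$, where $M$ is a projective manifold, $K$ is a torus and $0$ is a regular value. If $h^{p,q}=0$ for $p\ne q$, then $\mred$ can be chosen to carry a $\CC^\times$ action with finitely many fixed points.
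\end{theorem}

\noindent{\em Remark:} In this range, fix the Hodge numbers outside the middle row. The integers $(-1)^{n-p}RR(\Omega^p)$, for $1\le p\le n/2$, can then be chosen independently of one another, subject only to the lower bounds which express the hypotheses on $l^{p,n-p}$.

\section{The smooth case}

In this last section only ordinary blow-ups are used, and quadric bundles over a line take the place of the hypersurface $Z$. For $3\le k\le n$ and $0\le a\le k-2$, consider the bundle
$$U=\calo(1)^{a}\oplus\calo^{k-2-a}\oplus\calo(-1)$$
of rank $k-1$ on $\PP^1$. Our projective bundles are bundles of lines.

\begin{lemma}\label{quadric}
Let $m$ be a positive even integer if $k$ is odd, and any integer $m\ge k+2$ if $k$ is even. For a suitable $a$ there is a smooth divisor $Q\subset\PP(U)$ with
$$h(Q)=[2][k-2]+\left\{\begin{array}{ll}
m\,\tau^{(k-2)/2}&\mbox{if $k$ is even,}\\[2pt]
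\frac m2(\alpha+\beta)\,\tau^{(k-3)/2}&\mbox{if $k$ is odd.}
\end{array}\right.$$
\end{lemma}

\Proof For $e\ge2$ the bundle ${\rm Sym}^2U^*\otimes\calo(e)$ is globally generated. A general section is therefore transverse to the strata defined by rank. Its discriminant has
$$\delta=(k-1)e-2(a-1)$$
simple zeros. It defines a smooth quadric bundle $Q$, with fibres of dimension $k-3$, and the $\delta$ singular fibres have corank one. As $a$ varies, even values of $e$ give every even $\delta\ge4$. When $k$ is even, odd values of $e$ give every odd $\delta\ge k+3$.

The computation of $h(Q)$ is classical. If $k$ is even, the smooth fibres have the rational cohomology of $\PP^{k-3}$, with trivial monodromy. A singular fibre is a cone over a quadric of even dimension, and has polynomial $[k-2]+\tau^{(k-2)/2}$. We take $\delta=m$.

If $k$ is odd, a singular fibre has polynomial $[k-2]$. A smooth fibre has one further class, the difference of its two rulings. These classes form a Tate twist of the anti-invariant local system of the double cover of $\PP^1$ branched at the $\delta$ points. This cover has genus $\delta/2-1$, so the local system contributes $(\delta/2-1)(\alpha+\beta)\tau^{(k-3)/2}$. We take $\delta=m+2$. $\square$

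\medskip
Write $p_k=b_k-b_{k-2}$ for $k\le n$. By (\ref{cg}), a summand $\tau[i][i']$ of $h$, with $i+i'=n$, contributes $0$ or $1$ to each $p_k$ with $k$ even. A summand $\tau[2][i][i']$, with $i+i'=n-1$, contributes at most $2$, because $[2][i]=[i+1]+\tau[i-1]$. Neither contributes in odd degrees.

\begin{prop}\label{smoothstep}
Let $k,m,a,U$ be as in Lemma \ref{quadric}. Let $X$ be a projective manifold of dimension $n$, containing a smooth rational curve $R$ with normal bundle $U\oplus\calo^{n-k}$. Then at most three blow-ups, with smooth centres lying over $R$, add $m$ to $p_k$, together with further amounts between $0$ and $5$ to the $p_i$ with $i$ even. These further amounts depend only on $n$ and $k$, and nothing else is added.
\end{prop}

\Proof Blow up $R$. This adds $\tau[2][n-2]$ to $h$, and the exceptional divisor is $E=\PP(U\oplus\calo^{n-k})$.

If $k<n$, blow up $\PP(\calo^{n-k})\subset E$. This centre has codimension $k$, so we add $\tau[2][n-k][k-1]$. In all cases the strict transform of $E$ is now a $\PP^{n-k}$-bundle over $\PP(U)$.

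The inverse image of $Q$ in this bundle is smooth, and has codimension two in the ambient manifold. Blowing it up adds $\tau[n-k+1]\,h(Q)$. By Lemma \ref{quadric} and (\ref{expand}), this is the sum of $\tau[2][k-2][n-k+1]$ and a term which raises $p_k$ by $m$ and has no other effect on the $p_i$. The remaining three summands contribute at most $1+2+2$ in each even degree. $\square$

\begin{theorem}\label{betti}
Let $n\ge3$, and let $b_0=1,b_1,\dots,b_{2n}$ be nonnegative integers such that $b_k=b_{2n-k}$, $b_k$ is even for odd $k$, and $b_k\ge b_{k-2}$ for $2\le k\le n$. Suppose $b_k-b_{k-2}\ge7n$ for even $k$ with $2\le k\le n$. Then these are the Betti numbers of a projective manifold of dimension $n$.
\end{theorem}

\Proof Start with $\PP^{n-1}\times C$, where $C$ is a curve of genus $b_1/2$. It has $p_1=b_1$, $p_2=1$, and $p_k=0$ for $3\le k\le n$.

For each $0\le a\le n-2$, blow up a linear subspace of dimension $n-2-a$ in a fibre over $C$, using a different fibre each time. This adds $\tau[n-1-a][a+1]$. The exceptional divisor has fibres $\PP^{a+1}$. The normal bundle of a line in one of them is filtered by $\calo(1)^a$, $\calo^{n-2-a}$ and $\calo(-1)$, in this order. The extensions split, so the normal bundle is
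$$\calo(1)^a\oplus\calo^{n-2-a}\oplus\calo(-1).$$
For each $a$ there are at least $n-2$ disjoint lines of this kind. We can therefore apply Proposition \ref{smoothstep} once for each $k$, on disjoint curves, with any admissible values $m=m_k$.

We do so for every even $k$ with $4\le k\le n$, and for every odd $k$ with $3\le k\le n$ and $b_k>b_{k-2}$. In the odd case we take $m_k=b_k-b_{k-2}$, which settles all the odd Betti numbers.

For even $k\ge4$ the resulting value of $p_k$ is $m_k+o_k$, and that of $p_2$ is $o_2$. Here the $o_k$ are independent of the $m_i$ with $i$ even, and
$$0\le o_k\le1+(n-1)+5(n-2)=6n-10.$$
We take $m_k=b_k-b_{k-2}-o_k$. This is at least $n+10$, so it is admissible. Finally we blow up $b_2-1-o_2$ points, which changes only $p_2$. $\square$

\medskip
\noindent{\em Remark:} These manifolds have $h^{p,q}=0$ for $|p-q|>1$, so their Betti numbers determine their whole Hodge diamond. They are rational when $b_1=0$.

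\end{document}
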